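\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\B}{{\bf B}}
\newcommand{\R}{{\bf R}}
\newcommand{\Sn}{{\bf S}^n}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\Eh}{\mathcal E_{\rm hol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\e}{\varepsilon}

\title[Carleson measures and positive kernels]{The weights for which a positive kernel describes the Carleson measures of a holomorphic Besov space}
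\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the $B_p$ weights $w$ in the unit ball of $\C^n$ for which the Besov space $B_s^p(w)$ and the associated space of positive potentials have the same Carleson measures. The criterion becomes an explicit condition on $w$ for radial weights and for weights with the critical doubling exponent.
\end{abstract}
\maketitle

\section{Introduction}

Let $\B^n$ be the unit ball of $\C^n$, $\Sn$ its boundary, $dv$ the normalized volume, and $T(\zeta,r)=\{z\in\B^n;\,|1-z\bar\zeta|\le r\}$, $\zeta\in\Sn$, the tents. Fix $1<p<\infty$ and a weight $w$ in the B\'ekoll\'e class $B_p$. This means that, with $w'=w^{1-p'}$, every tent satisfies $w(T)w'(T)^{p-1}\le Cv(T)^p$. For $s\in\R$, the holomorphic Besov space $B_s^p(w)$ is defined by the norm
$$\|F\|^p=\int_{\B^n}|(I+\mathcal R)^kF(y)|^p(1-|y|^2)^{(k-s)p-1}w(y)\,dv(y),$$
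where $\mathcal R$ is the radial derivative and $k\ge s+\frac1p$ is a nonnegative integer. We always assume that $\lambda=n+1-s-\frac1p$ is positive, so that the operators
$$\mathcal Cf(z)=\int_{\B^n}\frac{f(y)\,dv(y)}{(1-z\bar y)^{\lambda}},\qquad \K f(z)=\int_{\B^n}\frac{f(y)\,dv(y)}{|1-z\bar y|^{\lambda}}$$
have singular kernels. For $0<q<\infty$ and a positive Borel measure $\mu$ on $\B^n$, consider the inequalities
\begin{itemize}
\item[(i)] $\|F\|_{L^q(\mu)}\le C\|F\|$ for all $F\in B_s^p(w)$;
\item[(ii)] $\|\mathcal Cf\|_{L^q(\mu)}\le C\|f\|_{L^p(w)}$ for all $f$;
\item[(iii)] $\|\K f\|_{L^q(\mu)}\le C\|f\|_{L^p(w)}$ for all $f$.
\end{itemize}
The Carleson measures are those satisfying (i) with $q=p$. We say that $w$ has \emph{property $(P_q)$} if the three inequalities are equivalent for every $\mu$. The imbedding (i) can then be studied by potential theory.

For unweighted Hardy--Sobolev spaces, the analogue of $(P_p)$ holds when $n-sp<1$ and fails in general, by work of Ahern and Cohn \cite{AC} and Cohn and Verbitsky \cite{CV}. In the disc, Arcozzi, Rochberg and Sawyer \cite{ARS1} reduced (i) to a positive inequality on a tree, for $s=1/p'$ and regular $B_p$ weights. Outside these ranges, unweighted Carleson measures have been described by conditions of other kinds: see \cite{ARS2,T,VW} for $p=2$, and \cite{HZ} for $n=1$, $s=0$, $p>2$.

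Say that $w$ is \emph{doubling of order} $\tau+1$ if $w(T(\zeta,r))\le C(r/t)^{\tau+1}w(T(\zeta,t))$ for $t\le r$. Cascante and Ortega \cite[Theorem D]{CO2} proved $(P_p)$ under a doubling hypothesis which implies this one with
\begin{equation}\label{old}
\tau<1+sp .
\end{equation}
For weighted Hardy--Sobolev spaces with $p=2$, they showed in \cite{CO1} that the analogous property can fail when $\tau>1+sp$.

Our purpose is to replace (\ref{old}) by necessary and sufficient conditions. Put
$$h(\zeta,t)=\frac{w(T(\zeta,t))}{t^{sp+1}},\qquad c(\zeta,r)=\Big(\int_r^2h(\zeta,t)^{1-p'}\frac{dt}t\Big)^{1-p},\quad 0<r\le1 .$$
The function $c$ plays the role of the capacity of a tent. For a positive measure $\nu$, define $\K\nu$ and $\mathcal C\nu$ by writing $d\nu$ in place of $f\,dv$, and set
$$\E(\nu)=\int_{\B^n}(\K\nu)^{p'}w'\,dv,\qquad \Eh(\nu)=\int_{\B^n}|\mathcal C\nu|^{p'}w'\,dv .$$
Let $\mathfrak M$ denote the finite positive measures with compact support in $\B^n$.

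\begin{theoremA}
For every $w\in B_p$ the following assertions are equivalent:
\begin{itemize}
\item[(a)] $(P_q)$ holds for some $0<q\le p$.
\item[(b)] $(P_q)$ holds for all $0<q<\infty$.
\item[(c)] There is $C$ such that $\E(\nu)\le C(\Eh(\nu)+\nu(\B^n))$ for every $\nu\in\mathfrak M$ satisfying $\nu(T(\zeta,r))\le c(\zeta,r)$ for all $\zeta\in\Sn$, $r\le1$.
\item[(d)] There is $C$ such that every $f\ge0$ with $\|f\|_{L^p(w)}\le1$ admits a majorization
$$\K f\le\re F+\sup_ia_i\chi_{T(\zeta_i,r_i)}\quad\text{in }\B^n,$$
with $a_i\ge0$, $r_i\le1$ and $\|F\|^p+\sum_ia_i^ph(\zeta_i,r_i)\le C$.
\end{itemize}
\end{theoremA}

We make the criterion explicit in two cases. The first covers the range (\ref{old}) together with its endpoint, in every dimension. Let
$$U(\zeta,r)=\int_0^r\Big(\frac t{h(\zeta,t)}\Big)^{p'-1}\frac{dt}t .$$

\begin{theoremB}
Let $w\in B_p$ be doubling of order $\tau+1$, with $\tau\le1+sp$. Then $(P_p)$ holds if and only if
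\begin{equation}\label{S}
\frac1r\int_{-r}^rU(e^{i\theta}\zeta,r)\,d\theta\le C\Big(\frac r{c(\zeta,r)}\Big)^{p'-1},\qquad\zeta\in\Sn,\ 0<r\le1 .
\end{equation}
If $n=1$, or if $w(e^{i\theta}z)=w(z)$ for all $\theta$, then (\ref{S}) implies $(P_p)$ with no doubling hypothesis.
\end{theoremB}

Under (\ref{old}) we have $U(\zeta,r)\le C(r/h(\zeta,r))^{p'-1}$, and $c\le Ch$ always, so (\ref{S}) holds. Thus we recover the theorem of \cite{CO2} and extend it to all $q$. When $\tau=1+sp$ both answers occur (Remark \ref{examples}).

The second case is that of radial weights, with any doubling exponent.

\begin{theoremC}
Let $w\in B_p$ be radial, and let $(c_j)_{j\ge0}$ be a nonincreasing sequence comparable to $c(\zeta,2^{-j})$. Then $(P_p)$ fails if and only if for every $L\ge1$ there are integers $L\le j_1<\dots<j_L$ such that each $j=j_k$ satisfies
\begin{align}
c_i&\ge\tfrac12\,2^{j-i}c_j&&\text{for }j-L\le i\le j,\label{up}\\
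c_i&\ge\tfrac12\,2^{-n(i-j)}c_j&&\text{for }j\le i\le j_L.\label{down}
\end{align}
\end{theoremC}

For the remaining weights we have not reduced (c) to a formula in $w$. We do determine, for all $w\in B_p$, when (d) holds without the supremum. This happens exactly when the representing measures of each point have energy at most a fixed multiple of that of the point mass (Theorem \ref{rep}). Representing measures play here the part that reflectionless measures play in the work of Jaye and Nazarov \cite{JN} on singular integrals and Wolff potentials.

Section 2 discretizes the weight. Section 3 deals with the spaces $B_s^p(w)$, and Section 4 proves Theorem A. Theorems B and C are proved in Sections 5 and 6.

As for notation, $X\preceq Y$ means $X\le CY$, and $X\simeq Y$ means $X\preceq Y\preceq X$. Constants may depend on $n,p,s,k,w$. Dependence on a parameter still to be chosen is shown by a subscript.

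\section{Weights and dyadic tents in $\B^n$}

Recall that $|1-z\bar y|^{1/2}$ satisfies the triangle inequality in the closed ball \cite[5.1.2]{R}, and that $1-|z|\le|1-z\bar y|\le2|1-\rho z\bar y|$ for $0\le\rho\le1$. Also
$$|(z-y)\bar x|\le|z-y||x-y|+|(z-y)\bar y|\le2|1-z\bar y|^{\frac12}|1-y\bar x|^{\frac12}+3|1-z\bar y| .$$
Hence, for a positive integer $m$,
\begin{equation}\label{lip}
\Big|\Big(\frac{1-z\bar x}{1-y\bar x}\Big)^m-1\Big|\le C_{A,m}\Big(\frac{|1-z\bar y|}{1-|x|}\Big)^{\frac12}\quad\text{if }|1-z\bar y|\le A(1-|x|).
\end{equation}

Fix nested Borel partitions $\D_j$, $j\ge0$, of $\Sn$ into dyadic cubes, with $\D_0=\{\Sn\}$ (see \cite{HK}; generations are repeated if necessary). Each $Q\in\D_j$ contains, and is contained in, a nonisotropic ball of center $\zeta_Q$ and radius comparable to $r_Q=2^{-j}$. Cubes are labelled by their generation, and $Q\subset R$ includes the requirement $r_Q\le r_R$. We write
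\begin{gather*}
T_Q=\{\rho\zeta;\ \zeta\in Q,\ 0\le1-\rho\le r_Q\},\qquad W_Q=\{z\in T_Q;\ 1-|z|>r_Q/2\},\\
\Omega_j=\bigcup_{Q\in\D_j}W_Q,\qquad\T_L(R)=\{Q\subset R;\ r_Q\ge2^{-L}r_R\},\\
z_Q=(1-r_Q)\zeta_Q,\qquad\kappa_Q(z)=\frac{r_Q}{|1-z\bar z_Q|}\le1 .
\end{gather*}
At most $C(2^jt)^n$ cubes $Q\in\D_j$ satisfy $|1-z\bar z_Q|\le t$. Therefore
\begin{equation}\label{count}
\sum_{Q\in\D_j}\kappa_Q(z)^{n+1}\preceq\min\Big(1,\frac{2^{-j}}{1-|z|}\Big).
\end{equation}

Put $h_Q=h(\zeta_Q,r_Q)$, $b_Q=h_Q^{1-p'}$ and $\hat b_Q=\sum_{R\supset Q}b_R$. H\"older's inequality and the $B_p$ condition give $w(T)\preceq(v(T)/v(E))^pw(E)$ for subsets $E$ of a tent $T$, and similarly for $w'$. It follows that
\begin{equation}\label{hb}
h_Q\simeq r_Q^{-sp-1}w(W_Q),\qquad b_Q\simeq r_Q^{-\lambda p'}w'(W_Q).
\end{equation}
It also follows that $h(\zeta,r)\simeq h_Q$ and $c(\zeta,r)\simeq\hat b_Q^{1-p}$ whenever $r\simeq r_Q$ and $|1-\zeta\bar\zeta_Q|\preceq r_Q$.

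Let $\gamma_{QR}=\kappa_Q(z_R)$ if $r_Q\le r_R$, and $\gamma_{QR}=0$ otherwise. Both $b$ and $\hat b$ change by a bounded factor from a cube to its parent or to a neighbour. Passing to ancestors of $Q$ and $R$ of radius comparable to $|1-z_R\bar z_Q|$, we find $M>0$ such that the sequences $\beta=\min(\hat b,Ab)$ satisfy, uniformly in $A\ge1$,
\begin{equation}\label{reg}
\gamma_{QR}^M\preceq\beta_Q/\beta_R\preceq\gamma_{QR}^{-M},\qquad r_Q\le r_R .
\end{equation}
Note that $A=1$ gives $\beta=b$.

We fix an integer $N\ge\max(\lambda,M+n+2)$ and put $\nu_Q^*=\int\kappa_Q^N\,d\nu$. For a sequence $a=(a_Q)$, let
$$\|a\|^p=\sum_Q|a_Q|^ph_Q,\qquad\I a=\sum_Qa_Q\chi_{T_Q},\qquad\M a=\sup_Q|a_Q|\chi_{T_Q}.$$
The dual of this sequence space, for the unweighted pairing, is $\ell^{p'}(b)$.

\begin{lemma}\label{tails}
Let $\beta=\min(\hat b,Ab)$. The following hold uniformly in $A\ge1$.
\begin{itemize}
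\item[(1)] The matrix $\Gamma=(\gamma_{QR}^{N-1})$ is bounded on $\ell^{p'}(\beta)$.
\item[(2)] $\sum\beta_Q(\nu_Q^*)^{p'}\preceq\sum\beta_Q\nu(T_Q)^{p'}$ for positive measures $\nu$ on $\overline\B^n$.
\item[(3)] For each $a\ge0$ there is $\tilde a\ge0$ with $\|\tilde a\|\preceq\|a\|$ and
$$\sum_Qa_Q\kappa_Q^{N-1}\preceq\I\tilde a,\qquad\sup_j\sum_{Q\in\D_j}a_Q\kappa_Q^{N-1}\preceq\M\tilde a .$$
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{tails}]
By (\ref{count}) and the identity $\kappa_Q(z_R)=(r_Q/r_R)\kappa_R(z_Q)$, the matrix $(\gamma_{QR}^{n+1})$ has bounded row and column sums. Schur's test and (\ref{reg}) give (1).

Given $z$ and $j$, let $R$ be the smallest cube with $z\in T_R$ and $r_R\ge2^{-j}$. For every $Q\in\D_j$ we have $r_R\le2|1-z\bar z_Q|$, and so $\kappa_Q(z)\preceq\gamma_{QR}$. Hence $\nu_Q^*\preceq\sum_R\gamma_{QR}^{N-1}\nu(T_R)$, which gives (2). The same inequality gives (3) with $\tilde a=\Gamma^ta$.
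\end{proof}

\section{Weighted holomorphic Besov spaces and potentials}

Let $\delta(y)=1-|y|^2$, and put
\begin{gather*}
\Phi_y(z)=\Big(\frac{\delta(y)}{1-z\bar y}\Big)^N,\qquad\mathcal Sf=\int_{\B^n}f(y)\Phi_y\,\frac{dv(y)}{\delta(y)^\lambda},\\
D_Q(\nu)=\sup_{y\in W_Q}\Big|\int\Phi_y\,d\nu\Big| .
\end{gather*}
For $y\in W_Q$ we have $|\Phi_y|\simeq\kappa_Q^N$, so that $D_Q(\nu)\preceq\nu_Q^*$. We pass between sequences and functions by
$$f_a=\sum_Q|a_Q|r_Q^{\lambda-n-1}\chi_{W_Q},\qquad a_Q(f)=\int_{W_Q}|f|\delta^{-\lambda}dv .$$
By (\ref{hb}), $\|f_a\|_{L^p(w)}\simeq\|a\|$ and $\|a(f)\|\preceq\|f\|_{L^p(w)}$. We will use B\'ekoll\'e's theorem \cite{B} that $P^+f(z)=\int|f(y)||1-z\bar y|^{-n-1}dv(y)$ is bounded on $L^p(w)$ for $w\in B_p$.

The next two lemmas are of a standard kind. The second is a form of Wolff's inequality \cite{HW}.

\begin{lemma}\label{onto}
The operators $\mathcal C,\mathcal S:L^p(w)\to B_s^p(w)$ are bounded and have bounded right inverses. If $y_Q\in W_Q$, then $\|\sum a_Q\Phi_{y_Q}\|\preceq\|a\|$. For $\nu\in\mathfrak M$,
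\begin{equation}\label{Eh}
\Eh(\nu)\simeq\sup_{\|F\|\le1}\Big|\int F\,d\nu\Big|^{p'}\simeq\sum_Qb_QD_Q(\nu)^{p'}.
\end{equation}
In particular, {\rm(i)} and {\rm(ii)} are equivalent, and both follow from {\rm(iii)}.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{onto}]
Let $m=k-s-\frac1p\ge0$, so that $\lambda+k=n+1+m$. The two operators are
$$\mathcal C_\alpha f(z)=\int f(y)\delta(y)^\alpha(1-z\bar y)^{-\lambda-\alpha}dv(y),\qquad\alpha=0,\ N-\lambda .$$
Differentiation gives
$$\delta^m|(I+\mathcal R)^k\mathcal C_\alpha f|\preceq P^+f,\qquad\delta^m\Big|(I+\mathcal R)^k\sum a_Q\Phi_{y_Q}\Big|\preceq P^+f_a,$$
and the two boundedness statements follow.

Let $F\in B_s^p(w)$ and $H=(I+\mathcal R)^kF$. Since $\delta^mH\in L^p(w)\subset L^1(dv)$, the weighted Bergman reproducing formula gives
$$\delta(z)^m\sup_{\rho\le1}|H(\rho z)|\preceq P^+(\delta^mH)(z).$$
Put $\Delta=\prod_{i=0}^{k-1}(\mathcal R+\lambda+\alpha+i)$. Then $\Delta F$ is a linear combination of the functions $(I+\mathcal R)^{-i}H$, $0\le i\le k$, which are averages of dilates of $H$. Hence $f=\delta^m\Delta F$ satisfies $\|f\|_{L^p(w)}\preceq\|F\|$. By the reproducing formula, $\Delta\mathcal C_\alpha f$ is a fixed positive multiple of $\Delta F$. As $\Delta$ is injective, we have a bounded right inverse.

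Finally, (\ref{Eh}) follows by duality from what has been proved and the bound $|\int\mathcal Sf\,d\nu|\le\sum a_Q(f)D_Q(\nu)$.
\end{proof}

\begin{lemma}\label{wolff}
For $a\ge0$ and $f\ge0$ we have $\I a\preceq\K f_a$ and $\K f\preceq\I(a(P^+f))$ on $\overline\B^n$. Consequently, for positive measures $\nu$ on $\overline\B^n$,
$$\E(\nu)\simeq\sum_Qb_Q\nu(T_Q)^{p'}.$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{wolff}]
The first inequality holds because $|1-z\bar y|\preceq r_Q$ for $z,y\in T_Q$. For the second, given $z$ and $y$, choose $Q$ with $z\in T_Q$ and $r_Q\simeq|1-z\bar y|$. Then
$$|1-z\bar y|^{-\lambda}\preceq\int_{W_Q}\delta(x)^{-\lambda}|1-x\bar y|^{-n-1}dv(x).$$
Bound the right side by its sum over all $Q$ with $z\in T_Q$, and integrate against $f(y)\,dv(y)$. The last assertion follows by duality.
\end{proof}

The following lemma is the key to Theorem A. It replaces the length of a holomorphic vector by the real part of a single function.

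\begin{lemma}\label{linear}
Let $\sum_{i=1}^m\|F_i\|^p\le1$ and $0<\e<1$. There are $G\in B_s^p(w)$ and $a\ge0$, with $\|G\|+\|a\|\preceq1$, such that
$$\Big(\sum_i|F_i|^p\Big)^{1/p}\le\re G+\e\,\I a+C_\e\M a\quad\text{in }\B^n .$$
No constant depends on $m$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{linear}]
Here $|\cdot|$ also denotes the $\ell^p$ norm in $\C^m$ and in $\C^m\times\R$. Write $(F_1,\dots,F_m)=\mathcal Sf$, where $f$ takes values in $\C^m$ and $\|f\|_{L^p(w)}\preceq1$. Put $d\pi=\delta^{-\lambda}dv$ and
\begin{gather*}
u(y,z)=\big(f(y)\Phi_y(z),\ \e|f(y)||\Phi_y(z)|\big),\\
V_j(z)=\sum_{i\le j}\int_{\Omega_i}u(y,z)\,d\pi(y),\qquad\sigma_j(z)=\int_{\Omega_j}|f(y)||\Phi_y(z)|\,d\pi(y).
\end{gather*}
Let $\sigma=\sup_j\sigma_j$. The last coordinate ensures that $|V_j|\ge\e\sum_{i\le j}\sigma_i$.

For $V\ne0$ let $J(V)$ be the real linear functional of norm one with $J(V)V=|V|$, and let $J(0)=0$. By uniform convexity of $\ell^{p'}$, there is $\eta=\eta(p,\e)>0$ such that $\|J(V)-J(V')\|\le\e$ whenever $|V-V'|\le\eta|V|$. Since $|V_j|-|V_{j-1}|\le J(V_j)(V_j-V_{j-1})$,
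$$|\mathcal Sf(z)|\le\lim_j|V_j(z)|\le\sum_j\int_{\Omega_j}J(V_j(z))\,u(y,z)\,d\pi(y).$$
Replace $J(V_j(z))$ by $J(V_j(y))$. The right side then becomes at most $\re\mathcal Sg(z)+\e\sum_j\sigma_j(z)$, where $g$ is a scalar function independent of $z$ and $|g|\le|f|$. We now estimate the error of this replacement.

Let $y\in W_Q$, $Q\in\D_j$. If $|1-z\bar y|>2^{-j}/\e$, then $|\Phi_y(z)|\preceq\e\kappa_Q(z)^{N-1}$. These $y$ contribute at most $C\e\sum_Qa_Q(f)\kappa_Q(z)^{N-1}$ in all.

For the other $y$, (\ref{lip}) gives $|\Phi_x(y)-\Phi_x(z)|\le C_\e2^{(i-j)/2}|\Phi_x(z)|$ when $x\in\Omega_i$, $i\le j$. Thus $|V_j(y)-V_j(z)|\le C_\e\sigma(z)$. Hence there is $C'_\e$ such that $\|J(V_j(z))-J(V_j(y))\|\le\e$ as soon as $\sum_{i\le j}\sigma_i(z)\ge C'_\e\sigma(z)$. Such $j$ contribute at most $2\e\sum_j\sigma_j(z)$. The remaining $j$ form an initial segment, and contribute at most $4C'_\e\sigma(z)$. Altogether
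$$|\mathcal Sf|\le\re\mathcal Sg+C\e\sum_Qa_Q(f)\kappa_Q^{N-1}+C_\e\sigma ,$$
and Lemma \ref{tails}(3) finishes the proof.
\end{proof}

\section{Carleson measures and the positive kernel}

A tent $T(\zeta,r)$ is covered by boundedly many $T_Q$ with $r_Q\simeq r$, and conversely. By homogeneity, the growth condition in (c) may therefore be replaced by $\nu(T_Q)\preceq\hat b_Q^{1-p}$. By Lemma \ref{wolff}, (iii) says that $\|\I a\|_{L^q(\mu)}\preceq\|a\|$, and (d) says that for every $a\ge0$ there are $F$ and $a'\ge0$ with
\begin{equation}\label{major}
\I a\le\re F+\M a'\ \text{ in }\B^n,\qquad\|F\|+\|a'\|\preceq\|a\| .
\end{equation}

\begin{proof}[Proof of Theorem A]
Clearly (b) implies (a).

\emph{(a) implies (d).} The best constant in (iii) is at most a fixed multiple of the best constant in (i). Otherwise there would be measures $\mu_j$ with constant at most $2^{-j/q}$ in (i) and at least $j$ in (iii), and $\sum\mu_j$ would contradict $(P_q)$. If $q<p$, then $\|u\|_{L^p(\mu)}$ is the supremum of $\|u\|_{L^q(g\,d\mu)}$ over $g\ge0$ in the unit ball of $L^{p/(p-q)}(\mu)$. So the comparison of constants holds for the exponent $p$ too.

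Let $Z\subset\B^n$ be finite, $a\ge0$ and $\|a\|=1$. Every positive $\mu$ on $Z$ satisfies
$$\int(\I a)^pd\mu\le C\sup_{\|F\|\le1}\int|F|^pd\mu .$$
By separation in $\R^Z$, the function $(\I a)^p$ lies in the closure of
$$C\operatorname{conv}\{|F|^p;\,\|F\|\le1\}-\R_+^Z .$$
Adding the function $1$ to absorb the error, we find finitely many $F_i$ with $\sum\|F_i\|^p\preceq1$ and $(\I a)^p\le\sum|F_i|^p$ on $Z$. Lemma \ref{linear}, with a small fixed $\e$, gives
$$\I a\le\re G_1+\I a^1+C\M a^1\ \text{ on }Z,\qquad\|G_1\|\preceq1,\quad\|a^1\|\le\tfrac14 .$$
Repeating the argument with $a^1$, and so on, we get $\|G_j\|\preceq4^{-j}$ and $\|a^j\|\le4^{-j}$. Then $F=\sum G_j$ and $a'=C\sum2^ja^j$ satisfy (\ref{major}) on $Z$, with bounds independent of $Z$.

The pairs $(F,a')$ obeying these bounds form a compact set for locally uniform and coordinatewise convergence. The inequality at a given point of $\B^n$ is a closed condition. The finite intersection property yields (\ref{major}).

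\emph{(d) implies (b).} Assume (i). We use Khinchine's inequality as in \cite{L}. For finitely supported $a'$, and with independent random signs,
$$\int(\M a')^qd\mu\preceq\int\Big(\sum|a'_Q\Phi_{z_Q}|^2\Big)^{\frac q2}d\mu\preceq{\bf E}\int\Big|\sum\pm a'_Q\Phi_{z_Q}\Big|^qd\mu\preceq\|a'\|^q$$
by Lemma \ref{onto}, with constants depending on $q$ and on the constant in (i). Monotone convergence extends this to all $a'$, and (\ref{major}) gives (iii).

\emph{(d) implies (c).} The growth condition gives $\nu(T_Q)\preceq h_Q$. By (\ref{major}), (\ref{Eh}) and H\"older's inequality,
\begin{align*}
\int\I a\,d\nu&\le\Big|\int F\,d\nu\Big|+\nu(\B^n)^{\frac1{p'}}\Big(\sum(a'_Q)^p\nu(T_Q)\Big)^{\frac1p}\\
&\preceq\big(\Eh(\nu)+\nu(\B^n)\big)^{\frac1{p'}}\|a\| .
\end{align*}
Take the supremum over $a$ and use Lemma \ref{wolff}.

\emph{(c) implies (a).} Assume (i). Let $R\in\D_j$, let $R_i\in\D_i$ be its ancestors, and put $y_i=(1-2^{-i})\zeta_R\in W_{R_i}$. For $z\in T_R$ we have $1-z\bar y_i=2^{-i}(1+O(2^{i-j}))$, and $\Phi_{y_0}=1$. So there is a fixed $j_0$ such that $\re\Phi_{y_i}\ge\frac12$ on $T_R$ for $i\le\max(j-j_0,0)$. The sum $F$ of $b_{R_i}\Phi_{y_i}$ over these $i$ satisfies $\re F\succeq\hat b_R$ on $T_R$, and $\|F\|^p\preceq\hat b_R$. Thus
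\begin{equation}\label{simple}
\mu(T_R)^{1/q}\preceq\hat b_R^{-1/p'}.
\end{equation}

Now let $q=p$. By (\ref{simple}), (c) applies to the restriction $\nu$ of $\mu$ to $T_R\cap\{|z|\le\rho\}$, $\rho<1$. By (i) and (\ref{Eh}), $\Eh(\nu)\preceq\mu(T_R)$. Letting $\rho\to1$, we obtain
$$\sum_{Q\subset R}b_Q\mu(T_Q)^{p'}\preceq\mu(T_R)\quad\text{for every }R .$$
This is the tree condition, which is equivalent to $\|\I a\|_{L^p(\mu)}\preceq\|a\|$ by \cite[Theorem 3]{ARS1}. Hence $(P_p)$ holds.
\end{proof}

\section{Representing measures and the critical doubling exponent}

A probability measure $\omega$ on $\Sn$ \emph{represents} $x\in\B^n$ if $\int F\,d\omega=F(x)$ for all $F$ in the ball algebra. For $y\in\B^n$ we then have $\int\re(1-\eta\bar y)^{-1}d\omega(\eta)\le|1-x\bar y|^{-1}$, and the integrand is positive. Taking $y=z_Q$, and then letting $y$ tend to the sphere and using Fatou's lemma, we get
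\begin{equation}\label{linearg}
\omega(Q)\preceq\frac{r_Q}{|1-x\bar z_Q|},\qquad\iint_{\eta\ne\zeta}\re\frac1{1-\eta\bar\zeta}\,d\omega(\eta)\,d\omega(\zeta)\le\frac1{1-|x|}.
\end{equation}
Our first aim is to dominate an arbitrary measure, locally, by representing measures.

\begin{lemma}\label{local}
Let $R$ be a cube, $m=2N+2$ and $\nu\in\mathfrak M$. If $F$ is in the ball algebra and $u=\re F\ge0$, then
$$\int\kappa_R^{2m}u\,d\nu\preceq u(z_R)\Big(\nu_R^*+r_R^N\sup_{y\in\B^n}\kappa_R(y)^N\Big|\int\frac{d\nu(z)}{(1-z\bar y)^N}\Big|\Big).$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{local}]
Schwarz's lemma gives
\begin{equation}\label{harnack}
|F(y)-F(x)|\le4u(x)\frac{|1-y\bar x|^2}{\delta(x)\delta(y)},\qquad x,y\in\B^n .
\end{equation}
In particular, the least $S$ such that $\int\kappa_R^{2m}u\,d\nu\le Su(z_R)$ for all such $u$ is finite.

Write $r=r_R$ and $\kappa=\kappa_R$, and normalize $F(z_R)=1$. Then $|F|\preceq\kappa^{-2}r/\delta$. Let $dv_N$ be the measure $\delta^{N-n-1}dv$ normalized to have mass one. Since $\delta\le2r/\kappa$,
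\begin{equation}\label{intF}
\int\kappa^{m-N}|F|\,dv_N\preceq r^{N-n-1}\int\kappa^{n+2}dv\preceq r^N .
\end{equation}
Let $g(z)=r^m(1-z\bar z_R)^{-m}$. The reproducing formula for $gF$ gives $|g|^2F=G+H$, where
\begin{align*}
G(z)&=\int\frac{|g(y)|^2F(y)}{(1-z\bar y)^N}\,dv_N(y),\\
H(z)&=\int\frac{(\overline{g(z)}-\overline{g(y)})\,g(y)F(y)}{(1-z\bar y)^N}\,dv_N(y).
\end{align*}
By Fubini's theorem and (\ref{intF}), $|\int G\,d\nu|$ is at most a constant times the second term in the parenthesis of the statement.

To estimate $H$, let $0<\theta<1$. If $|1-z\bar y|>\theta r$, the triangle inequality gives $r/|1-z\bar y|\le C_\theta\kappa(z)/\kappa(y)$. By (\ref{intF}), these $y$ contribute at most $C_\theta\kappa(z)^N$.

Put $t_i=2^{-i}\theta r$, $z_i=(1-t_i)z$ and $Y_i=\{y;\ t_i/2<|1-z\bar y|\le t_i\}$, $i\ge0$. If $Y_i$ is not empty, then $1-|z|\le t_i$. For $y\in Y_i$, (\ref{lip}) and (\ref{harnack}) give
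$$|g(z)-g(y)||g(y)|\preceq(t_i/r)^{\frac12}\kappa(z)^{2m},\qquad|F(y)|\preceq|F(z_i)|\,t_i/\delta(y).$$
So $Y_i$ contributes at most $C(t_i/r)^{1/2}\kappa(z)^{2m}|F(z_i)|$. For these $i$, (\ref{harnack}) also gives
$$|F(z_i)|\le|F(z_0)|+C\sum_{l<i}u(z_l),\qquad|F(z_0)|\le C_\theta\kappa(z)^{-2}.$$
Therefore
$$|H(z)|\le C_\theta\kappa(z)^N+C\theta^{\frac12}\kappa(z)^{2m}\sum_{i\ge0}2^{-i/2}u((1-t_i)z).$$
Each function $u((1-t_i)\,\cdot\,)$ is admissible in the definition of $S$, and its value at $z_R$ is bounded, by (\ref{harnack}). Hence $\int|H|\,d\nu\le C_\theta\nu_R^*+C\theta^{1/2}S$. Take the supremum over $u$ and choose $\theta$ with $C\theta^{1/2}\le\frac12$.
\end{proof}

\begin{proposition}\label{dom}
Let $\nu\in\mathfrak M$ and $L\ge1$. For each cube $R$ there are $m_R\ge0$ and a measure $\omega_R$ representing $z_R$ such that
\begin{equation}\label{dom1}
\nu(T_Q)\le m_R\,\omega_R(Q)\preceq m_R\frac{r_Q}{r_R},\qquad Q\in\T_L(R),
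\end{equation}
and, for all $A\ge1$,
\begin{equation}\label{dom2}
\sum_R\min(\hat b_R,Ab_R)\,m_R^{p'}\le C\E(\nu)+C_LA\,\Eh(\nu).
\end{equation}
The constant $C$ does not depend on $L$ or $A$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{dom}]
We may assume $\nu\ne0$. Let $\rho=1-2^{-L}r_R$, and let $\nu_\rho$ be the image of $\nu$ under $z\mapsto\rho z$. Note that $\kappa_R(\rho z)\simeq\kappa_R(z)$. Lemma \ref{local} gives $\int\kappa_R^{2m}u\,d\nu_\rho\le Su(z_R)$, where $S=C(\nu_R^*+H_R)$ and
$$H_R=r_R^N\sup_y\kappa_R(y)^N\delta(\rho y)^{-N}\Big|\int\Phi_{\rho y}\,d\nu\Big| .$$
The point $\rho y$ lies in some $W_Q$ with $r_Q\ge2^{-L}r_R$. Thus $Q\in\T_L(P)$ for a cube $P$ with $r_P\ge r_R$, and $\kappa_R(y)\le C_L\gamma_{RP}$. It follows that
$$H_R\le C_L\sum_P\gamma_{RP}^N\max_{Q\in\T_L(P)}D_Q(\nu).$$
By Lemma \ref{tails}(1) and (\ref{Eh}), $\sum b_RH_R^{p'}\le C_L\Eh(\nu)$.

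The functional $u\mapsto Su(z_R)-\int\kappa_R^{2m}u\,d\nu_\rho$ is positive on a subspace of $C(\Sn)$ containing the constants. It is therefore given by a positive measure on $\Sn$. Add to this measure the balayage of $\kappa_R^{2m}\nu_\rho$ by the Poisson--Szeg\H o kernel. The sum is $S\omega_R$, where $\omega_R$ represents $z_R$.

If $z\in T_Q$ and $Q\in\T_L(R)$, then $\kappa_R(\rho z)\succeq1$ and $1-|\rho z|\le2r_Q$. The Poisson--Szeg\H o measure of $\rho z$ gives mass $\succeq1$ to $Q$, because $Q$ contains a cube of radius comparable to $1-|\rho z|$ through the radial projection of $z$. This and (\ref{linearg}) prove (\ref{dom1}) with $m_R=C(\nu_R^*+H_R)$.

Let $\beta=\min(\hat b,Ab)$ and $X=\sum\beta_R\nu(T_R)^{p'}$, a finite sum. Lemma \ref{tails}(2) gives
\begin{equation}\label{dom3}
\sum\beta_Rm_R^{p'}\le CX+C_LA\,\Eh(\nu).
\end{equation}
To bound $X$, we use (\ref{dom1}) and (\ref{dom3}) with an auxiliary integer $l$ in place of $L$. Let $Y_R$ be the sum of $\nu(T_Q)^{p'}$ over the cubes $Q\subset R$ with $r_Q=2^{-l}r_R$. Those two inequalities give
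$$\sum\beta_RY_R\le C2^{-l(p'-1)}X+C_lA\,\Eh(\nu).$$
On the other hand, $Y_R\le\nu(T_R)^{p'}$, and
$$\sum_R\hat b_R\big(\nu(T_R)^{p'}-Y_R\big)=\sum_Q\nu(T_Q)^{p'}\sum_{P:\,Q\in\T_{l-1}(P)}b_P\le C_l\E(\nu).$$
Add the last two estimates, using $\beta\le\hat b$, and fix $l$ large. We get $X\preceq\E(\nu)+A\,\Eh(\nu)$, and (\ref{dom2}) follows from (\ref{dom3}).
\end{proof}

\begin{theorem}\label{rep}
For $w\in B_p$ the following assertions are equivalent, and they imply $(P_q)$ for every $q$.
\begin{itemize}
\item[(1)] $\E(\nu)\preceq\Eh(\nu)$ for all $\nu\in\mathfrak M$.
\item[(2)] For each $f\ge0$ in $L^p(w)$ there is $F$ with $\K f\le\re F$ and $\|F\|\preceq\|f\|_{L^p(w)}$.
\item[(3)] $\E(\omega)\preceq c(\zeta,r)^{1-p'}$ whenever $\omega$ represents $(1-r)\zeta$.
\item[(4)] There are positive numbers $\e_L\to0$ such that, for every $R$ and every $\omega$ representing $z_R$,
$$\sum_{Q\in\T_L(R)}b_Q\omega(Q)^{p'}\le\e_LL\,\hat b_R .$$
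\end{itemize}
\end{theorem}

By Lemma \ref{wolff}, the right side of (3) is comparable to the energy of the unit mass at $(1-r)\zeta$.

\begin{proof}[Proof of Theorem \ref{rep}]
Assertion (2) says that (\ref{major}) holds with $a'=0$, so it implies $(P_q)$ by Theorem A.

If (1) holds, then $\int\I a\,d\nu\preceq\|a\|\sup_{\|F\|\le1}\int\re F\,d\nu$ for $\nu\in\mathfrak M$. Separation on finite sets and compactness, as in Section 4, give (2).

Let $\omega$ represent $x\in W_R$. Lemmas \ref{onto} and \ref{wolff} give $|F(x)|\preceq\hat b_R^{1/p'}\|F\|$. Whenever (\ref{major}) holds, we may evaluate it at $\rho\eta$, integrate against $d\omega(\eta)$ and let $\rho\to1$. This gives
\begin{equation}\label{test}
\int\I a\,d\omega\preceq\hat b_R^{1/p'}\|a\|+\Big(\sum(a'_Q)^p\omega(Q)\Big)^{1/p}.
\end{equation}
With $a'=0$, duality shows that (2) implies (3). By Lemma \ref{wolff}, (3) implies (4).

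Assume (4). By (\ref{dom1}),
$$\sum_{Q\in\T_L(R)}b_Q\nu(T_Q)^{p'}\le m_R^{p'}\min(\e_LL\,\hat b_R,\,C_Lb_R).$$
Sum over $R$ and apply (\ref{dom2}), with $A$ depending on $L$. Each cube of generation at least $L$ is counted $L+1$ times. The earlier generations carry energy at most $C_L\nu(\B^n)^{p'}\le C_L\Eh(\nu)$. Thus
$$L\,\E(\nu)\le C\e_LL\,\E(\nu)+C_L\Eh(\nu),$$
and a large $L$ gives (1).
\end{proof}

\begin{proof}[Proof of Theorem B]
The doubling hypothesis says that $b_Qr_Q^{p'-1}\preceq b_Rr_R^{p'-1}$ for $Q\subset R$. Summing over the cubes between $Q$ and $R$, we obtain
\begin{equation}\label{crit}
\hat b_Qr_Q^{p'-1}\preceq\hat b_Rr_R^{p'-1},\qquad Q\subset R .
\end{equation}

\emph{Necessity.} Let $x=(1-r)\zeta\in W_R$, and let $\omega$ be the Poisson measure of $x$ on the circle $\{e^{i\theta}\zeta\}$. Given $Q$, take ancestors $Q'$ of $Q$ and $R'$ of $R$ with radii comparable to $|1-x\bar z_Q|$. By (\ref{linearg}) and doubling,
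$$\omega(Q)\preceq r_Q/r_{Q'}\preceq h_Q/h_{Q'}\simeq h_Q/h_{R'}\le h_Q\hat b_R^{p-1}.$$
If $(P_p)$ holds, then so does (\ref{major}), and (\ref{test}) gives $\E(\omega)\preceq\hat b_R$.

Now $d\omega\succeq d\theta/r$ for $|\theta|\le2r$. Hence $\omega_Q^*\succeq r_Q/r$ when $r_Q\le2r$ and $Q$ meets the arc $|\theta|\le r$. By Lemma \ref{tails}(2),
$$\E(\omega)\succeq\sum_Qb_Q(\omega_Q^*)^{p'-1}\omega(Q)\succeq r^{-p'}\int_{-r}^rU(e^{i\theta}\zeta,r)\,d\theta .$$
This proves (\ref{S}).

\emph{Sufficiency.} Assume (\ref{S}) and let $\omega$ represent $z_R$. We verify assertion (4) of Theorem \ref{rep}. By (\ref{linearg}),
$$\sum_{Q\subset R}b_Q\omega(Q)^{p'}\preceq r_R^{1-p'}\int_RU(\eta,r_R)\,d\omega(\eta).$$
If $n=1$, then $d\omega\preceq d\theta/r_R$. If $w(e^{i\theta}z)=w(z)$, then (\ref{S}) is a pointwise bound for $U$. In both cases the right side is $\preceq\hat b_R$, which proves the last statement of the theorem.

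In the doubling case we use the second inequality in (\ref{linearg}), which forces the dense parts of $\omega$ to lie near circles. The same feature of the kernel $\re(1-z\bar y)^{-1}$ is central in \cite{ARS2}.

Put $\Theta_Q=\omega(Q)r_R/r_Q\preceq1$. By (\ref{crit}),
\begin{equation}\label{dens}
b_Q\omega(Q)^{p'}\preceq\hat b_R\Theta_Q^{p'-1}\omega(Q),\qquad Q\subset R .
\end{equation}
Fix $\e>0$ and an integer $l\ge1$. The cubes of $\T_L(R)$ with $\Theta_Q<\e$ contribute at most $C\e^{p'-1}L\hat b_R$ to the sum in (4). Split the generations of $\T_L(R)$ into at most $L/l+1$ bands of at most $l$ consecutive generations. In each band select the maximal cubes with $\Theta_P\ge\e$. The selected family $\mathcal P$ satisfies $\sum_{\mathcal P}\omega(P)\le L/l+1$, and it remains to estimate the contribution of $\T_l(P)$ for $P\in\mathcal P$.

Let $G_P=\{(\zeta,\eta)\in P\times P;\ \re(1-\eta\bar\zeta)\ge2^{-l}r_P\}$. On $G_P$ we have $1/r_P\le C_l\re(1-\eta\bar\zeta)^{-1}$, and a pair belongs to at most $C_l$ of these sets. By (\ref{linearg}),
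$$\sum_P(\omega\times\omega)(G_P)/r_P\le C_l/r_R .$$
Choose $\xi_P\in P$ so that $E_P=\{\eta;\,(\xi_P,\eta)\in G_P\}$ satisfies $\omega(E_P)\omega(P)\le(\omega\times\omega)(G_P)$. Since $\Theta_P\ge\e$, we get $\sum_{\mathcal P}\omega(E_P)\le C_l/\e$. By (\ref{dens}), the cubes $Q\in\T_l(P)$ contained in $E_P$ contribute at most $C_l\hat b_R/\e$ in all.

Any other $Q\in\T_l(P)$ contains a point $\eta$ with $1-|\eta\bar\xi_P|<r_Q$. So $|1-e^{-i\theta_Q}\eta\bar\xi_P|<r_Q$ for some $\theta_Q$, and $|\theta_Q|\preceq r_P$. In each generation the intervals $[\theta_Q,\theta_Q+r_Q]$ have bounded overlap. Summing over these $Q$ and using (\ref{S}) and (\ref{crit}), we obtain
\begin{align*}
\sum b_Q\omega(Q)^{p'}&\preceq r_R^{-p'}\sum b_Qr_Q^{p'}\preceq r_R^{-p'}\int_{|\theta|\le Cr_P}U(e^{i\theta}\xi_P,r_P)\,d\theta\\
&\preceq\hat b_P\Big(\frac{r_P}{r_R}\Big)^{p'}\preceq\hat b_R\frac{r_P}{r_R}\le\hat b_R\frac{\omega(P)}\e .
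\end{align*}
The whole sum in (4) is thus at most
$$\hat b_R\Big(C\e^{p'-1}L+\frac{CL}{l\e}+\frac{C_l}\e\Big).$$
Choosing first $\e$ small, then $l$ large, and then $L$ large proves (4).
\end{proof}

\begin{remark}\label{examples}\rm
Let $E\subset\Sn$ be closed and nonempty, and let $d_E(z)=\inf_{\xi\in E}|1-z\bar\xi|$. Take $0<\alpha<p-1$ and $sp=n-1+\alpha$. Since $d_E(z)\ge1-|z|$, the weight $w=d_E^\alpha$ is in $B_p$, and $h(\zeta,t)\simeq t^{1-\alpha}(t+d_E(\zeta))^\alpha$. Theorem B applies with $\tau=1+sp$, and shows that $(P_p)$ is equivalent to
$$\sup_{\zeta,r}\frac1r\int_{-r}^r\log^+\frac r{d_E(e^{i\theta}\zeta)}\,d\theta<\infty .$$
This holds for $E=\Sn\cap\R^n$, because then $d_E(z)\succeq|1-\sum z_i^2|$. It fails if $E$ contains an arc of a circle $\{e^{i\theta}\zeta\}$.
\end{remark}

\section{Radial weights}

In this section $w$ is radial. We write $b_j$ and $\hat b_j\simeq c_j^{1-p'}$ for the values of $b_Q$ and $\hat b_Q$ on $\D_j$. We first test condition (c) on Cantor measures.

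\begin{lemma}\label{cantor}
Assume $(P_p)$. Let $0<m_j\le2c_j$ for $0\le j\le J$, with $m_{j-1}=2^{d_j}m_j$ and $d_j\in\{0,\dots,n\}$ for $j\ge1$. Then the numbers $x_j=b_jm_j^{p'-1}$ satisfy
$$\sum_{j\le J}x_j\preceq1+\sum_{d_j=0}x_j .$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cantor}]
Let $(\epsilon_l,\eta_l)\in\R\times\R^{n-1}$, $1\le l\le J$, be independent random vectors, uniformly distributed in $\{0,1\}^{d_l}\times\{0\}^{n-d_l}$. Put
$$\theta_j=\sum_{l\le j}2^{-l}\epsilon_l,\qquad u_j=\sum_{l\le j,\ l\text{ even}}2^{-l/2}\eta_l+i\sum_{l\le j,\ l\text{ odd}}2^{-l/2}\eta_l\in\C^{n-1}.$$
Let $\xi_0=(1,0,\dots,0)$, and let $\xi_j$ be the unit vector in $\C\,(1,u_j)$ with $\xi_j\bar\xi_{j-1}>0$. Then $1-\xi_j\bar\xi_{j-1}\preceq|u_j-u_{j-1}|^2\preceq2^{-j}$. By the triangle inequality, the points $Z_j=e^{i\theta_j}\xi_j$ satisfy $|1-Z_J\bar Z_j|\preceq2^{-j}$. Let $\nu$ be $m_0$ times the distribution of $(1-2^{-J})Z_J$.

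The variable $Z_j$ takes at most $m_0/m_j$ values. So $\nu$ is carried by at most $Cm_0/m_j$ tents of generation $j$, and H\"older's inequality gives
\begin{equation}\label{lower}
\E(\nu)\succeq m_0\sum_{j\le J}x_j .
\end{equation}

Let $Q\in\D_j$, $j\le J$. The event $Z_J\in Q$ confines $u_j$ to a ball of radius $C2^{-j/2}$, which leaves boundedly many choices for $(\eta_1,\dots,\eta_j)$. Once all the $\eta_l$ are given, it confines $\theta_j$ to an interval of length $C2^{-j}$, which leaves boundedly many choices for $(\epsilon_1,\dots,\epsilon_j)$. Hence $\nu(T_Q)\preceq m_j$. Tents of generation larger than $J$ have no mass, so (c) applies to $\nu$.

By (\ref{count}) we also get, for every $j\ge0$,
\begin{equation}\label{triv}
\max_{Q\in\D_j}D_Q(\nu)\preceq m_{\min(j,J)},\qquad\sum_{Q\in\D_j}D_Q(\nu)\preceq m_02^{-(N-n)(j-J)^+}.
\end{equation}

Fix an integer $A\ge1$. Call $j$ \emph{flat} if $A\le j\le J-A$ and $d_l\ge1$ for $j-A<l\le j+A$. We claim that
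\begin{equation}\label{flat}
\sum_{Q\in\D_j}D_Q(\nu)\preceq2^{-A}m_0\quad\text{for flat }j .
\end{equation}
Condition on all the variables except $\epsilon_l$, $j-A<l\le j+A$. The random point is then $e^{i\theta}z$, where $z$ is fixed and $\theta$ is uniform on the multiples of $2^{-j-A}$ in $[0,2^{A-j})$.

Let $y\in W_Q$, $Q\in\D_j$. Put $\Phi(\theta)=\Phi_y(e^{i\theta}z)$, $\tilde\Phi(\theta)=(1-e^{i\theta}z\bar y)\Phi(\theta)$ and $K_Q(\theta)=\kappa_Q(e^{i\theta}z)^{N-1}$. Then
$$|\Phi'|\preceq2^jK_Q,\qquad|\tilde\Phi|\preceq2^{-j}K_Q,\qquad\Phi=\tilde\Phi+\frac{\tilde\Phi'}{i(N-1)} .$$
Let $\langle\cdot\rangle$ denote the mean over the interval $[0,2^{A-j}]$. By the first relation, the discrete mean of $\Phi$ differs from $\langle\Phi\rangle$ by at most $C2^{-A}\langle K_Q\rangle$. By the other two, and since $j\ge A$,
$$|\langle\Phi\rangle|\preceq2^{-A}\big(\langle K_Q\rangle+K_Q(0)+K_Q(2^{A-j})\big).$$
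Summing over $Q$ by (\ref{count}), and averaging over the remaining variables, proves (\ref{flat}).

We have $x_j\preceq1$ and $x_j\simeq x_{j-1}$. An index $j\le J$ which is not flat lies within $A$ of $0$, of $J$, or of some $l$ with $d_l=0$. For $j>J$, (\ref{reg}) gives $b_j\preceq2^{M(j-J)}b_J$. So (\ref{Eh}), (\ref{triv}) and (\ref{flat}) yield
$$\Eh(\nu)\le C2^{-A}m_0\sum_{j\le J}x_j+C_Am_0\Big(1+\sum_{d_j=0}x_j\Big).$$
Combine this with (c) and (\ref{lower}), and fix $A$ large.
\end{proof}

Put $\varphi_j=\log_2(2^{-j}/c_j)$ and $\psi_j=\varphi_j-(n-1)j$. Conditions (\ref{up}) and (\ref{down}) read $\varphi_i\le\varphi_j+1$ and $\psi_i\le\psi_j+1$, respectively.

\begin{lemma}\label{comb}
Suppose that for some $L$ there is no sequence as in Theorem C. Let $E$ be the set of $j\ge L$ satisfying (\ref{up}). For all integers $J,t\ge1$, at most $L(t+2)^L$ indices $j\in E\cap[0,J]$ satisfy $\max_{[j,J]}\psi\le\psi_j+t$.
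\end{lemma}

\begin{proof}[Proof of Lemma \ref{comb}]
If $j\in E$, $j'>j$ and $\psi_{j'}=\max_{[j,j']}\psi$, then also $\varphi_{j'}=\max_{[j,j']}\varphi$, and so $j'\in E$. Thus, on an interval which begins in $E$, the maximum of $\psi$ is attained in $E$.

Let $\Psi=\lfloor\psi\rfloor$. For $j\le j'$ in $E$, call $j$ a \emph{record for} $j'$ if $\Psi_j=\max_{E\cap[j,j']}\Psi$. Such a $j$ satisfies (\ref{down}) up to $j'$, so there are fewer than $L$ records for $j'$. Let $\Lambda(j')$ be the list of their values $\Psi_j$, in order of increasing $j$.

Passing to the next element $j''$ of $E$ removes from the end of the list the entries smaller than $\Psi_{j''}$, and appends $\Psi_{j''}$. Hence the lists increase strictly in lexicographic order, and they are all different.

Let $J'=\max(E\cap[0,J])$ and let $j$ be one of the indices to be counted. Let $j^+$ be the first record for $J'$ with $j^+\ge j$. Then $\Lambda(j)$ consists of the values at the records for $J'$ which precede $j^+$, followed by fewer than $L$ integers in $[\Psi_{j^+}-t,\Psi_{j^+}]$. There are at most $L(t+2)^L$ such lists.
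\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose first that for some $L$, now fixed, there is no such sequence. We verify (c). Let $\nu\in\mathfrak M$ satisfy the growth condition, and put $e_j=\sum_{Q\in\D_j}b_j\nu(T_Q)^{p'}$. Then $e_j\preceq\nu(\B^n)$ and $e_{j+1}\preceq e_j$.

For $Q\in\D_j$ and $J\ge j$, let $\nu_{Q,J}=\nu(T_Q\cap\bigcup_{i\ge J}\Omega_i)$. Covering by tents of generation $i$ gives
$$\nu_{Q,J}\preceq\min_{j\le i\le J}2^{n(i-j)}c_i=c_j2^{\psi_j-\max_{[j,J]}\psi}.$$
By telescoping, $\nu(T_Q)^{p'}\le p'\sum_{J\ge j}\nu_{Q,J}^{p'-1}\nu(T_Q\cap\Omega_J)$. Lemma \ref{comb} now gives
$$\sum_{j\in E}e_j\preceq\sum_J\nu(\Omega_J)\sum_{j\in E,\,j\le J}2^{(p'-1)(\psi_j-\max_{[j,J]}\psi)}\preceq\nu(\B^n).$$

Fix an integer $t\ge1$. The indices $j$ for which $[j-tL,j]$ meets $E\cup[0,L]$ therefore contribute at most $C_t\nu(\B^n)$ to $\sum e_j$. For any other $j$, we can use the failure of (\ref{up}) $t$ times in succession. This gives $i\in[j-tL,j)$ with $\varphi_i>\varphi_j+t$.

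Apply Proposition \ref{dom} with $tL$ in place of $L$. For $R\in\D_i$, (\ref{dom1}) gives
\begin{align*}
\sum_{Q\in\D_j,\,Q\subset R}b_j\nu(T_Q)^{p'}&\preceq b_j2^{(i-j)(p'-1)}m_R^{p'}\\
&\preceq2^{-t(p'-1)}\min(\hat b_i,C_tb_i)\,m_R^{p'}.
\end{align*}
Here we used both $b_j\preceq c_j^{1-p'}$ and $b_j\le C_tb_i$. Each $i$ arises from at most $tL$ values of $j$. By (\ref{dom2}),
$$\E(\nu)\le Ct\,2^{-t(p'-1)}\E(\nu)+C_t\big(\Eh(\nu)+\nu(\B^n)\big).$$
A large $t$ gives (c), and hence $(P_p)$.

Conversely, suppose that the sequences exist for every $L$. Let $0<\e<1$ and take $L$ large. By thinning a sequence with a larger parameter, we may assume that $j_{k+1}-j_k>L$. Let $J=j_L$, and let $g_k$ be the power of $2$ with $g_k\le c_{j_k}<2g_k$. Put
$$X_{k,l}=(2^lg_k/c_{j_k-l})^{p'-1},\qquad0\le l\le L .$$
By (\ref{up}), $X_{k,l}\le2^{p'-1}$, while $X_{k,0}\ge2^{1-p'}$. If $L$ is large in terms of $\e$, there is $l_k\le L-3$ with
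$$X_{k,l_k}\le\e\sum_{l\le l_k}X_{k,l},$$
since otherwise these partial sums would grow exponentially. Let $\Sigma=\sum_k\sum_{l\le l_k}X_{k,l}$, so that $\Sigma\succeq L$. For $0\le i\le J$, define $m_i=\max_km_i^k$, where
$$m_i^k=\begin{cases}2^{\min(j_k-i,\,l_k)}g_k,&i\le j_k,\\ 2^{-n(i-j_k)}g_k,&i\ge j_k.\end{cases}$$
By (\ref{up}) and (\ref{down}), $m_i\le2c_i$. Also $m_{i-1}/m_i=2^{d_i}$ with $d_i\in\{0,\dots,n\}$.

Suppose $d_i=0$, and choose $k$ with $m_i=m_i^k$. Then $m_{i-1}^k=m_i^k$, so $i\le j_k-l_k$ and $m_i=2^{l_k}g_k$. Consequently, in the notation of Lemma \ref{cantor},
$$\sum_{d_i=0}x_i\preceq\sum_kX_{k,l_k}\le\e\Sigma .$$
Moreover, for such $i$ and $k\ge2$,
$$m_{i-1}\le2^{L-3}c_{j_k}\le c_{j_k-L}/4<g_{k-1}\le m_{j_{k-1}},$$
so that $i-1>j_{k-1}$. It follows that $m_{i+1}\le m_i/2$ for every $i$ in the intervals $[j_k-l_k,j_k]$, where we set $m_{J+1}=0$. Summation by parts gives
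$$\sum_{i\le J}x_i=\sum_{i\le J}\hat b_i\big(m_i^{p'-1}-m_{i+1}^{p'-1}\big)\succeq\Sigma .$$
If $(P_p)$ held, Lemma \ref{cantor} would give $\Sigma\preceq1+\e\Sigma$. This is false for small $\e$ and large $L$.
\end{proof}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(1)] The weight $(1-|z|)^\alpha$, $-1<\alpha<p-1$, has property $(P_p)$ if and only if $n+\alpha-sp\notin[1,n]$.
\item[(2)] Let $s>0$ and $\tau\ge n$. All $B_p$ weights which are doubling of order $\tau+1$ have property $(P_p)$ if and only if $\tau<1+sp$ or $s\ge n-\frac1p$.
\end{itemize}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), use Theorem B if $n+\alpha-sp<1$. Otherwise use Theorem C with $c_j=2^{-j(n+\alpha-sp)}$.

In (2), the case $\tau<1+sp$ is covered by Theorem B. If $s\ge n-\frac1p$, then $\lambda\le1$, and $\re(1-z\bar y)^{-\lambda}\ge(1-|z|)|1-z\bar y|^{-\lambda-1}$. Thus $\re\mathcal C\nu\succeq r_Q^{-\lambda}\nu(T_Q)$ on $W_Q$, and assertion (1) of Theorem \ref{rep} holds for every $w\in B_p$.

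Let now $\tau\ge1+sp$ and $s<n-\frac1p$, and put $\alpha=sp+1-n<n(p-1)$. If $\alpha<0$, then $w=1$ fails $(P_p)$ by (1). If $\alpha\ge0$, take $w=(1-|z_1|)^\alpha$. The part of a tent of radius $r$ where $1-|z_1|<t\le r$ has volume at most $Crt^n$. Hence $w\in B_p$, and $h(\zeta,t)\simeq t^{1-\alpha}(t+1-|\zeta_1|)^\alpha$. This weight is doubling of order $2+sp$, and $U=\infty$ on the circle $|\zeta_1|=1$. By Theorem B, $(P_p)$ fails.
\end{proof}

\end{document}
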